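\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\title[The polyharmonic Szeg\H{o}--Weinberger problem]{On the failure of the Szeg\H{o}--Weinberger inequality for polyharmonic operators of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first positive eigenvalue of $(-\Delta)^m$ under Neumann boundary conditions. For $m=1$, Szeg\H{o} and Weinberger proved that the ball maximizes it among domains of given measure. We show that this is false in every dimension $N\ge2$ once $m$ is large, and in the plane for all $m\ge20$. To this end we compute the eigenvalue of any convex domain, up to a factor polynomial in $m$, in terms of the ellipses which the domain contains. We also describe the optimal convex domains as $m\to\infty$. In the plane they converge to a square if central symmetry is imposed, and they are eventually not centrally symmetric if it is not.
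\end{abstract}

\maketitle

\section{Introduction}

The ball is the extremal domain in many isoperimetric inequalities for eigenvalues. A basic example is the theorem of Szeg\H{o} \cite{szego} and Weinberger \cite{weinberger}, according to which the first positive eigenvalue of the Neumann Laplacian satisfies
\[
\Lambda_1(\Omega)\le\Lambda_1(\Omega^*).
\]
Throughout the paper $N\ge2$, the set $\Omega\subset\R^N$ is a bounded Lipschitz domain, and $\Omega^*$ denotes a ball of the same measure.

Some inequalities of this kind survive for operators of order four. The ball minimizes the first eigenvalue of the clamped plate for $N=2,3$ \cite{ashbaugh,nadirashvili}, and Chasman \cite{chasman} proved that it maximizes the first positive eigenvalue of the free plate under tension. Moreover, balls are critical domains for the symmetric functions of the eigenvalues of several biharmonic and polyharmonic problems \cite{buoso,buosolamberti}.

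In this paper we consider the Neumann problem for $(-\Delta)^m$, whose weak formulation is
\begin{equation}\label{problem}
\int_\Omega D^mu:D^mv\,dx=\lambda\int_\Omega uv\,dx\qquad\text{for all }v\in H^m(\Omega).
\end{equation}
Here $D^mu:D^mv=\sum_J\partial_Ju\,\partial_Jv$, where $J$ runs over $\{1,\dots,N\}^m$. The eigenfunctions with $\lambda=0$ are the polynomials of degree less than $m$. We write $\Lambda_m(\Omega)$ for the first positive eigenvalue and call it the fundamental tone. The Szeg\H{o}--Weinberger problem for \eqref{problem} asks whether
\begin{equation}\label{SW}
\Lambda_m(\Omega)\le\Lambda_m(\Omega^*)
\end{equation}
holds for every order $m$. We are not aware of any earlier result on \eqref{SW} for $m\ge3$.

The answer is negative in every dimension. In Theorem~\ref{failure} we give convex domains for which the quotient $\Lambda_m(\Omega)/\Lambda_m(\Omega^*)$ grows exponentially with $m$. They can be taken smooth and as close to a ball as we wish. In Theorem~\ref{square} we show by an elementary argument that the square violates \eqref{SW} for all $m\ge20$.

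The main step is to find the size of the fundamental tone for large $m$. We prove in Theorem~\ref{asymptotics} that, for every convex domain,
\begin{equation}\label{limit}
\lim_{m\to\infty}\frac{\Lambda_m(\Omega)^{1/2m}}{m}=\frac{2}{e\,\varrho(\Omega)},
\end{equation}
where $\varrho(\Omega)^2$ is the largest possible sum of the squares of the two semi-axes of a plane ellipse contained in $\overline\Omega$. Thus the shape optimization problem reduces in the limit to the minimization of $\varrho$ at fixed measure. The ball is not a minimizer, because it can be enlarged without increasing $\varrho$. In the plane, the square is the only minimizer among centrally symmetric convex domains, and a suitable hexagon does better than the square (Theorem~\ref{shapes}).

The closest antecedent of \eqref{limit} is one-dimensional. On an interval, the map $u\mapsto u^{(m)}$ identifies the positive Neumann eigenvalues with the Dirichlet ones, and a theorem of B\"ottcher and Widom \cite{bottcher} gives $\Lambda_m\sim\sqrt{8\pi m}\,(2m/e)^{2m}$ on $(-1,1)$. The Dirichlet problem of high order in several variables is studied in \cite{buosofreitas}. We also recall that $\Lambda_m(\Omega)^{-1/2}$ is the best constant in the $L^2$ estimate of the Bramble--Hilbert lemma. The bounds for this constant in \cite{dekel,dupont,verfurth} are expressed through the diameter, while \eqref{limit} gives its exact exponential rate on each convex domain.

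Our proof draws on two ideas from complex analysis. The first is that polynomial approximation on a real convex body is governed by the complexifications of its inscribed ellipses. This comes from the work of Lundin \cite{lundin}, Baran \cite{baran} and Burns, Levenberg and Ma'u \cite{burns} on the Siciak extremal function. We prove directly the uniform estimate for exponentials which we need. The second is to pass from exponentials to arbitrary functions by a division with bounds in the Fourier variable, as in the theory of Ehrenpreis \cite{ehrenpreis}. We use the division theorem of Skoda \cite{skoda}, whose constant is good enough to allow about $m$ consecutive divisions at a polynomial cost.

We do not determine the smallest order for which \eqref{SW} fails. In particular, our results do not cover $2\le m\le19$ in the plane, and we give no numerical threshold for $N\ge3$.

Section~\ref{prelim} contains the notation and the two results of complex analysis which we use. We estimate the fundamental tone of convex domains in Section~\ref{convex} and disprove \eqref{SW} in Section~\ref{counter}. Section~\ref{optimal} deals with the limiting optimal shapes.

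\section{Preliminaries and notation}\label{prelim}

We denote by $B$ the open unit ball of $\R^N$ and by $\mathcal P_{m-1}$ the space of polynomials of degree less than $m$. Functions may take complex values, and $\xi\cdot x=\sum_j\xi_jx_j$ is bilinear. The fundamental tone is given by
\begin{equation}\label{rayleigh}
\Lambda_m(\Omega)=\inf_{u\in H^m(\Omega)\setminus\mathcal P_{m-1}}\frac{\int_\Omega|D^mu|^2\,dx}{\min_{P\in\mathcal P_{m-1}}\int_\Omega|u-P|^2\,dx}.
\end{equation}
Real and complex functions give the same infimum, since the numerator and the denominator both split into the contributions of the real and imaginary parts. Note that $\Lambda_m(s\Omega)=s^{-2m}\Lambda_m(\Omega)$ for $s>0$.

By a convex domain we mean a nonempty, bounded, open and convex set. Its support function is $h(y)=\sup_{x\in\Omega}x\cdot y$. Given real vectors $a,b,c$, we call
\[
E(a,b,c)=\{a+b\cos\theta+c\sin\theta:\theta\in\R\}
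\]
an ellipse, so that segments and points are included. A shift of $\theta$ leaves $|b|^2+|c|^2$ unchanged, and a suitable shift makes $b$ and $c$ orthogonal. For a convex domain we set
\begin{equation}\label{rho}
\varrho(\Omega)=\max\left\{\sqrt{|b|^2+|c|^2}:E(a,b,c)\subset\overline\Omega\right\}.
\end{equation}

\begin{lem}\label{basic}
The following statements hold for convex domains.
\begin{enumerate}[i)]
\item $E(a,b,c)\subset\overline\Omega$ if and only if $\sqrt{(b\cdot y)^2+(c\cdot y)^2}\le h(y)-a\cdot y$ for all $y\in\R^N$.
\item The functional $\varrho$ is monotone under inclusion, invariant under rigid motions, homogeneous of degree one, and continuous for the Hausdorff distance.
\item $\operatorname{diam}\Omega\le2\varrho(\Omega)$.
\item $\varrho(B)=\sqrt2$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement {\it i)} compares the support functions of the two sets. In {\it ii)}, continuity follows from the other properties, which are clear. For {\it iii)} we test \eqref{rho} with segments. Finally, the mean over $\theta$ of $|a+b\cos\theta+c\sin\theta|^2$ is $|a|^2+(|b|^2+|c|^2)/2$. Hence $\varrho(B)^2\le2$, and great circles give equality.
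\end{proof}

The next statement is \cite[Th\'eor\`eme 1]{skoda}, with the coordinate functions as generators and with the parameter $\alpha=1+\epsilon/(N-1)$.

\begin{thm}[Skoda]\label{skoda}
Let $\varphi$ be plurisubharmonic on $\C^N$, let $\epsilon>0$, and let $F$ be an entire function for which the integral on the right-hand side below is finite. Then $F=\sum_{j=1}^N\xi_jF_j$, where the functions $F_j$ are entire and
\[
\sum_{j=1}^N\int_{\C^N}\frac{|F_j|^2e^{-\varphi}}{|\xi|^{2(N-1+\epsilon)}}\,dV\le\left(1+\frac{N-1}{\epsilon}\right)\int_{\C^N}\frac{|F|^2e^{-\varphi}}{|\xi|^{2(N+\epsilon)}}\,dV.
\]
\end{thm}

We also need the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{hormander}.

\begin{thm}\label{PW}
Let $\Omega$ be a convex domain and let $F$ be an entire function such that $|F(\xi)|\le C(1+|\xi|)^Ce^{h(\re\xi)}$ on $\C^N$, for some $C>0$. Then $F(\xi)=\langle T,e^{\xi\cdot x}\rangle$ for a distribution $T$ supported in $\overline\Omega$.
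\end{thm}

\section{The fundamental tone of a convex domain}\label{convex}

This section is devoted to the following estimate, which implies \eqref{limit}.

\begin{thm}\label{asymptotics}
Let $\Omega\subset\R^N$ be a convex domain. There is a constant $c_\Omega>0$ such that, for all $m\ge1$,
\begin{equation}\label{twosided}
c_\Omega\,m^{-11N}\left(\frac{2m}{e\varrho(\Omega)}\right)^{2m}\le\Lambda_m(\Omega)\le4^{N+1}e^2m^{2N+1}\left(\frac{2m}{e\varrho(\Omega)}\right)^{2m}.
\end{equation}
\end{thm}

For the whole section we assume that $0\in\Omega$, and we write
\[
\varrho=\varrho(\Omega),\qquad R=\frac{2m}{e\varrho}.
\]

\begin{proof}[Proof of the upper bound]
Let $E(a,b,c)$ attain the maximum in \eqref{rho}. We set $\zeta=(b+ic)/\varrho$ and use the trial function $u(x)=(\zeta\cdot x)^m$. Since $|\zeta|=1$, we have $|D^mu|=m!$. Observe that
\[
b\cos\theta+c\sin\theta=\tfrac12(b-ic)e^{i\theta}+\tfrac12(b+ic)e^{-i\theta},\qquad\zeta\cdot(b-ic)=\varrho.
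\]
Thus, for any $P\in\mathcal P_{m-1}$, the restriction of $u-P$ to the ellipse is a trigonometric polynomial in which $e^{im\theta}$ has coefficient $(\varrho/2)^m$. It follows that
\[
M:=\max_{\overline\Omega}|u-P|\ge(\varrho/2)^m.
\]
Let this maximum be attained at $x_0$. By Markov's inequality, a polynomial of degree at most $m$ which is bounded by $M$ on $[0,1]$ has derivative bounded by $2m^2M$ there. Applying this on the segments issuing from $x_0$, we get $|u-P|\ge M/2$ on $x_0+(4m^2)^{-1}(\Omega-x_0)$. Therefore
\[
\int_\Omega|u-P|^2\,dx\ge\frac{|\Omega|}{4(4m^2)^N}\left(\frac\varrho2\right)^{2m}.
\]
The claim follows from \eqref{rayleigh} and the inequality $m!\le e\sqrt m\,(m/e)^m$.
\end{proof}

The lower bound requires two lemmas. The first one concerns polynomial approximation on the simplex $\Sigma=\{\lambda\in[0,\infty)^n:\sum_j\lambda_j=1\}$, where $n\ge3$.

\begin{lem}\label{simplex}
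Let $G$ be an entire function on $\C^n$ and let $t\ge1$. Suppose that
\[
|G(a+b\cosh t+ic\sinh t)|\le M\qquad\text{whenever }E(a,b,c)\subset\Sigma.
\]
Then for every $m\ge1$ there is a polynomial $P$ of degree less than $m$ such that
\[
\max_\Sigma|G-P|\le C_n\,m^{n-2}e^{-mt}M,
\]
where $C_n$ depends only on $n$.
\end{lem}

\begin{proof}
Let $g(\omega)=G(\omega_1^2,\dots,\omega_n^2)$ for $\omega\in\mathbb S^{n-1}$. This function is even, so its expansion in spherical harmonics has the form $g=\sum_{k\ge0}g_{2k}$. We have (see \cite[Chapter IV]{steinweiss})
\begin{equation}\label{zonal}
g_{2k}(\omega)=d_{2k}\int_{\mathbb S^{n-1}}g(\omega')Z_{2k}(\omega\cdot\omega')\,d\sigma(\omega').
\end{equation}
Here $\sigma$ is the uniform probability measure, $d_{2k}\le C_n(k+1)^{n-2}$ is the dimension of the space of harmonics of degree $2k$, and $Z_{2k}$ is the Gegenbauer polynomial normalized by $\max_{[-1,1]}|Z_{2k}|=Z_{2k}(1)=1$.

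Fix $\omega$, and let $\eta$ be a unit vector orthogonal to it. The formula
\[
\lambda_j(\theta)=\left(\omega_j\cos\tfrac\theta2+\eta_j\sin\tfrac\theta2\right)^2
\]
defines an ellipse $\lambda(\theta)=a+b\cos\theta+c\sin\theta$ contained in $\Sigma$. For real $\theta$ we have
\[
\lambda(\theta\pm it)=a+b_\theta\cosh t\pm ic_\theta\sinh t,
\]
with $b_\theta=b\cos\theta+c\sin\theta$ and $c_\theta=c\cos\theta-b\sin\theta$. Since $E(a,b_\theta,\pm c_\theta)=E(a,b,c)$, the entire periodic function $G(\lambda(\theta))$ is bounded by $M$ on the lines $\operatorname{Im}\theta=\pm t$. Hence its $l$-th Fourier coefficient has modulus at most $Me^{-|l|t}$.

We now average over $\eta$. The average is even in $\theta$, so it equals $A_0+2\sum_{l\ge1}A_l\cos l\theta$, with $|A_l|\le Me^{-lt}$. In \eqref{zonal} we may replace $g(\omega')$ by this average, where $\omega\cdot\omega'=\cos(\theta/2)$. The function $\cos l\theta$ is a polynomial of degree $2l$ in $\omega\cdot\omega'$, and so the terms with $l<k$ give no contribution. Since $t\ge1$, we obtain
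\[
|g_{2k}(\omega)|\le2d_{2k}M\sum_{l\ge k}e^{-lt}\le4d_{2k}Me^{-kt}.
\]
Summing over $k\ge m$, we find $|g-\sum_{k<m}g_{2k}|\le C_nm^{n-2}e^{-mt}M$. Finally, the harmonic polynomial $g_{2k}$ is even in each variable, because $g$ is. It is therefore a polynomial of degree at most $k$ in $\omega_1^2,\dots,\omega_n^2$, and the lemma follows.
\end{proof}

We transfer this estimate to $\Omega$ by convex duality.

\begin{lem}\label{exponentials}
For all $\xi\in\C^N$ and $m\ge1$ there is $P\in\mathcal P_{m-1}$ such that
\[
\max_{x\in\overline\Omega}|e^{\xi\cdot x}-P(x)|\le C_N\,m^{3N-1}e^{h(\re\xi)}\min\left\{1,(|\xi|/R)^m\right\}.
\]
\end{lem}

\begin{proof}
We take $P=0$ if $|\xi|\ge R$, and $P=1$ if $\xi=0$. In the remaining case we write $\xi=p+iq$ and define $t>1$ by
\[
e^t=\frac{2m}{\varrho|\xi|}=\frac{eR}{|\xi|}.
\]
If $E(a,b,c)\subset\overline\Omega$, then $a+e^{-t}b\in\overline\Omega$, and consequently
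\begin{align}
p\cdot a+(p\cdot b)\cosh t-(q\cdot c)\sinh t&=p\cdot(a+e^{-t}b)+(p\cdot b-q\cdot c)\sinh t\nonumber\\
&\le h(p)+\tfrac12\varrho|\xi|e^t=h(p)+m=:S.\label{primal}
\end{align}
Note that $S>0$. Let $\Omega^\circ=\{y:h(y)\le1\}$ be the polar body of $\Omega$. The triples $(a,b,c)$ with $E(a,b,c)\subset\overline\Omega$ form the polar of the compact set
\[
Y=\{(y,y\cos\theta,y\sin\theta):y\in\Omega^\circ,\ \theta\in\R\}\subset\R^{3N},
\]
which contains the origin. By \eqref{primal} and the bipolar theorem, the vector $S^{-1}(p,p\cosh t,-q\sinh t)$ lies in the convex hull of $Y$. Let $n=3N+1$. Carath\'eodory's theorem gives $y_j\in\Omega^\circ$, $\theta_j\in\R$ and weights $w_j$ such that
\begin{equation}\label{dual}
(p,\,p\cosh t,\,-q\sinh t)=\sum_{j=1}^nw_j(y_j,\,y_j\cos\theta_j,\,y_j\sin\theta_j),\qquad\sum_{j=1}^nw_j=S.
\end{equation}
By repeating a point if necessary, we may assume that all $w_j$ are positive. We set
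\[
s_j=w_j\left(1-\frac{\cos\theta_j}{\cosh t}\right)>0,\qquad s=\sum_js_j,\qquad\phi_j=w_j\left(\frac{\cos\theta_j}{\cosh t}-i\,\frac{\sin\theta_j}{\sinh t}\right).
\]
Then \eqref{dual} yields $\sum_js_jy_j=0$ and $\sum_j\phi_jy_j=\xi$. By the first identity, the affine map with components $\lambda_j(x)=s_j(1-y_j\cdot x)/s$ sends $\overline\Omega$ into $\Sigma$. By the second one, $e^{\xi\cdot x}=G(\lambda(x))$, where
\[
G(\lambda)=\exp\Big(\sum_j\phi_jz_j(\lambda)\Big),\qquad z_j(\lambda)=1-\frac{s\lambda_j}{s_j}.
\]

We claim that $G$ satisfies the hypothesis of Lemma~\ref{simplex} with $M=e^S$. On $\Sigma$ we have $z_j\le1$ and $\sum_js_jz_j=0$. Along an ellipse contained in $\Sigma$ we can write $z_j=\alpha_j+\beta_j\cos\theta+\gamma_j\sin\theta$, and averaging over $\theta$ gives $\sum_js_j\alpha_j=0$. Since $\re\phi_j=w_j-s_j$, it follows that
\[
\re\sum_j\phi_j(\alpha_j+\beta_j\cosh t+i\gamma_j\sinh t)=\sum_jw_j(\alpha_j+\beta_j\cos\theta_j+\gamma_j\sin\theta_j)\le S.
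\]
This proves the claim. We compose the polynomial given by Lemma~\ref{simplex} with the affine map $\lambda(x)$, and conclude by observing that $e^{S-mt}=e^{h(p)}(|\xi|/R)^m$.
\end{proof}

We are now in a position to finish the proof of Theorem~\ref{asymptotics}.

\begin{proof}[Proof of the lower bound]
Since each $\Lambda_m(\Omega)$ is positive, we may assume that $k:=m-2N\ge1$. Below, $C$ denotes constants which depend only on $\Omega$.

Let $f\in L^2(\Omega)$ have norm one and satisfy $\int_\Omega fP\,dx=0$ for all $P\in\mathcal P_{m-1}$. We extend $f$ by zero and set $F(\xi)=\int_\Omega f(x)e^{\xi\cdot x}\,dx$. As $k\le m$, Lemma~\ref{exponentials} gives
\[
|F(\xi)|\le Cm^{3N-1}e^{h(\re\xi)}\min\left\{1,(|\xi|/R)^k\right\}.
\]
For an entire function $\Phi$ and an integer $l\ge0$, let
\[
I_l(\Phi)=\int_{\C^N}|\Phi(\xi)|^2e^{-2h(\re\xi)}|\xi|^{1-2N-2l}\,dV.
\]
In polar coordinates we get
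\begin{equation}\label{start}
I_k(F)\le Cm^{6N-2}\int_0^\infty\min\{r^{-2k},R^{-2k}\}\,dr\le Cm^{6N-2}R^{1-2k}.
\end{equation}
The weight $2h(\re\xi)$ is convex, hence plurisubharmonic. By Theorem~\ref{skoda} with $\epsilon=l-1/2$, if $l\ge1$ and $I_l(\Phi)<\infty$, then $\Phi=\sum_j\xi_j\Phi_j$ with
\[
\sum_jI_{l-1}(\Phi_j)\le\left(1+\frac{N-1}{l-1/2}\right)I_l(\Phi).
\]
We apply this to $F$ with $l=k$, then to each quotient with $l=k-1$, and so on down to $l=1$. The product of the $k$ constants is at most $Ck^{N-1}$. In view of \eqref{start}, we obtain entire functions $F_J$, indexed by $J=(j_1,\dots,j_k)\in\{1,\dots,N\}^k$, such that
\begin{equation}\label{division}
F=\sum_J\xi_{j_1}\cdots\xi_{j_k}F_J,\qquad\sum_JI_0(F_J)\le CA,\qquad A:=m^{7N-3}R^{1-2k}.
\end{equation}

The function $\sum_J|F_J|^2$ is subharmonic and $h$ is Lipschitz continuous. Averaging over the unit ball centered at $\xi$, we deduce that
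\[
\sum_J|F_J(\xi)|^2\le CA(1+|\xi|)^{2N-1}e^{2h(\re\xi)}.
\]
By Theorem~\ref{PW}, $F_J(\xi)=\langle T_J,e^{\xi\cdot x}\rangle$ for distributions $T_J$ supported in $\overline\Omega$. The same bound, restricted to purely imaginary $\xi$, shows that
\begin{equation}\label{negative}
\sum_J\|T_J\|_{H^{-2N}(\R^N)}^2\le CA.
\end{equation}
Moreover, \eqref{division} means that $f=(-1)^k\sum_J\partial_JT_J$, that is,
\begin{equation}\label{representation}
\int_\Omega fu\,dx=\sum_J\langle T_J,\partial_Ju\rangle\qquad\text{for all }u\in C^\infty(\R^N).
\end{equation}

Next we observe that, for $v\in C^\infty(\R^N)$,
\begin{equation}\label{pairing}
|\langle T_J,v\rangle|\le C\|T_J\|_{H^{-2N}(\R^N)}\|v\|_{H^{2N}(\Omega)}.
\end{equation}
Indeed, let $\tilde v$ be the image of $v|_\Omega$ under a bounded extension operator from $H^{2N}(\Omega)$ to $H^{2N}(\R^N)$. For $0<\tau<1$, the functions $v(\tau x)$ and $\tilde v(\tau x)$ agree on a neighborhood of $\overline\Omega$, so $T_J$ takes the same value on both. Letting $\tau\to1$ gives \eqref{pairing}.

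Now let $u\in C^\infty(\R^N)$. We subtract from $u$ an element of $\mathcal P_{m-1}$ so that all its derivatives of order less than $m$ have zero mean on $\Omega$. This changes neither $\int_\Omega fu\,dx$ nor $D^mu$. The Poincar\'e inequality, applied to each component, gives
\[
\Lambda_1(\Omega)\|D^lu\|_{L^2(\Omega)}^2\le\|D^{l+1}u\|_{L^2(\Omega)}^2\qquad\text{for }l<m.
\]
Using it at most $2N$ times, we find
\[
\sum_J\|\partial_Ju\|_{H^{2N}(\Omega)}^2\le C\sum_{l=k}^m\|D^lu\|_{L^2(\Omega)}^2\le C\|D^mu\|_{L^2(\Omega)}^2.
\]
Together with \eqref{negative}, \eqref{representation}, \eqref{pairing} and the Cauchy--Schwarz inequality, this yields
\[
\left|\int_\Omega fu\,dx\right|^2\le CA\int_\Omega|D^mu|^2\,dx.
\]
By density the estimate holds for all $u\in H^m(\Omega)$. The supremum of the left-hand side over $f$ is the denominator in \eqref{rayleigh}. Hence
\[
\Lambda_m(\Omega)\ge\frac1{CA}=\frac{m^{3-7N}R^{2m-4N-1}}{C}\ge c_\Omega\,m^{-11N}R^{2m},
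\]
as required.
\end{proof}

\section{Failure of the isoperimetric inequality}\label{counter}

We turn to the counterexamples to \eqref{SW}. They lie between the unit ball and the intersection of the $N$ cylinders circumscribed about it along the coordinate axes,
\[
K_N=\left\{x\in\R^N:|x|^2-x_j^2<1\text{ for }j=1,\dots,N\right\}.
\]
This is a centrally symmetric convex domain. It contains $B$ strictly, since it contains the unit vector $N^{-1/2}(1,\dots,1)$. For $N=2$ it is the square $(-1,1)^2$.

\begin{thm}\label{failure}
Let $N\ge2$ and let $\Omega$ be a convex domain with $B\subsetneq\Omega\subset K_N$. Then
\[
\lim_{m\to\infty}\left(\frac{\Lambda_m(\Omega)}{\Lambda_m(\Omega^*)}\right)^{1/2m}=\left(\frac{|\Omega|}{|B|}\right)^{1/N}>1.
\]
In particular, inequality \eqref{SW} fails in $\R^N$ for all sufficiently large $m$.
\end{thm}

\begin{proof}
Since $\varrho(\Omega^*)=\sqrt2\,(|\Omega|/|B|)^{1/N}$, by \eqref{limit} it is enough to show that $\varrho(\Omega)=\sqrt2$. By Lemma~\ref{basic}, this will follow from $\varrho(K_N)\le\sqrt2$.

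Consider an ellipse $E(a,\alpha v,\beta w)\subset\overline{K_N}$, with $v,w$ orthonormal and $\alpha\ge\beta\ge0$. The endpoints of the arc
\[
y(\theta)=v\cos\theta+w\sin\theta,\qquad|\theta|\le\pi/4,
\]
are orthogonal, so they cannot lie in the same open orthant. Hence some point $y=y(\theta)$ of the arc has a zero coordinate. For this unit vector we have $|x\cdot y|\le1$ on $\overline{K_N}$. Applying Lemma~\ref{basic}, {\it i)} to $y$ and $-y$, we obtain
\[
1\ge\alpha^2\cos^2\theta+\beta^2\sin^2\theta\ge\frac{\alpha^2+\beta^2}2.
\]
Thus $\varrho(K_N)^2\le2$.
\end{proof}

In the plane, separation of variables gives an explicit range of orders.

\begin{thm}\label{square}
Let $Q\subset\R^2$ be a square. Then, for all $m\ge1$,
\begin{equation}\label{explicit}
\frac{\Lambda_m(Q)}{\Lambda_m(Q^*)}\ge\frac1{m+1}\binom m{\lfloor m/2\rfloor}\left(\frac2\pi\right)^m.
\end{equation}
In particular, $\Lambda_m(Q)>\Lambda_m(Q^*)$ for every $m\ge20$.
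\end{thm}

\begin{proof}
We may take $Q=(-1,1)^2$. The orthonormal Legendre polynomials $L_k$ satisfy
\[
\int_{-1}^1(1-x^2)^jL_k^{(j)}L_l^{(j)}\,dx=\frac{(k+j)!}{(k-j)!}\,\delta_{kl}\qquad\text{for }k,l\ge j,
\]
and $(k+j)!/(k-j)!\ge(2j)!$. Let $u=\sum u_{kl}L_k(x_1)L_l(x_2)$ be a polynomial. Since the weights are at most one,
\begin{align*}
\int_Q|D^mu|^2\,dx&=\sum_{j=0}^m\binom mj\int_Q|\partial_1^j\partial_2^{m-j}u|^2\,dx\\
&\ge\sum_{j=0}^mb_j\sum_{k\ge j,\ l\ge m-j}|u_{kl}|^2,
\end{align*}
where $b_j=\binom mj(2j)!\,(2m-2j)!$. Every pair with $k+l\ge m$ occurs for some $j$, and the denominator in \eqref{rayleigh} is $\sum_{k+l\ge m}|u_{kl}|^2$. Also, $b_{j+1}/b_j=(2j+1)/(2m-2j-1)$, so $b_j$ is smallest for $j=\lfloor m/2\rfloor$. By the density of polynomials in $H^m(Q)$,
\[
\Lambda_m(Q)\ge b_{\lfloor m/2\rfloor}\ge\binom m{\lfloor m/2\rfloor}(m!)^2.
\]

On the unit disk we use $u=(x_1+ix_2)^m$. This function is orthogonal to $\mathcal P_{m-1}$, and it satisfies $|D^mu|^2=2^m(m!)^2$ and $\int_B|u|^2\,dx=\pi/(m+1)$. Therefore
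\[
\Lambda_m(Q^*)=\left(\frac\pi4\right)^m\Lambda_m(B)\le(m+1)\left(\frac\pi2\right)^m(m!)^2,
\]
which proves \eqref{explicit}. For $m=20$ the right-hand side of \eqref{explicit} exceeds one, because $\binom{20}{10}=184756$ and $21(\pi/2)^{20}<21\cdot2.47^{10}<178000$. When $m$ increases by one, it is multiplied by at least $\frac4\pi\left(\frac{m+1}{m+2}\right)^2$, and this factor is larger than one for $m\ge20$.
\end{proof}

\begin{rmk}
Corners play no role in Theorem~\ref{failure}. For small $\epsilon>0$, the function $1+\epsilon y_1^2\cdots y_N^2$ on the unit sphere is the support function of a strictly convex domain $\Omega_\epsilon$ with analytic boundary. It equals one on the coordinate hyperplanes, so $B\subsetneq\Omega_\epsilon\subset K_N$. These domains converge smoothly to $B$ as $\epsilon\to0$, and each of them violates \eqref{SW} for all $m$ beyond a threshold which depends on $\epsilon$.
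\end{rmk}

\section{Limiting shapes of optimal convex domains}\label{optimal}

In this last section we examine which shapes replace the ball. Let $\mathcal K$ be either the class of all convex domains of unit measure in $\R^N$, or the subclass of the centrally symmetric ones. We set
\[
M_m=\sup_{\Omega\in\mathcal K}\Lambda_m(\Omega),\qquad\varrho_*=\inf_{\Omega\in\mathcal K}\varrho(\Omega).
\]

\begin{thm}\label{shapes}
The infimum $\varrho_*$ is attained, and $M_m^{1/2m}/m\to2/(e\varrho_*)$ as $m\to\infty$. Let $\Omega_m\in\mathcal K$ be any sequence with $\Lambda_m(\Omega_m)\ge M_m/2$.
\begin{enumerate}[i)]
\item Up to translations, the sequence is precompact for the Hausdorff distance. Every limit point minimizes $\varrho$ in $\mathcal K$, and none is a ball.
\item If $N=2$ and $\mathcal K$ is the centrally symmetric class, then $\varrho_*^2=1/2$ and, up to rigid motions, $\Omega_m$ converges to a square.
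\item If $N=2$ and $\mathcal K$ is the full class, then $\varrho_*^2<1/2$ and $\Omega_m$ is not centrally symmetric for large $m$.
\end{enumerate}
\end{thm}

The planar statements rest on two geometric lemmas. The first is a consequence of the classical bound for the area of the largest inscribed ellipse (see \cite{behrend,ball}), whose short proof we include.

\begin{lem}\label{symmetric}
If $\Omega\subset\R^2$ is a centrally symmetric convex domain, then $|\Omega|\le2\varrho(\Omega)^2$. Equality holds exactly for squares.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ be the semi-axes of the ellipse of largest area in $\overline\Omega$. An affine map sends this ellipse to the unit circle, and $\Omega$ to a domain $\Omega'$ which is symmetric about the origin and has area $|\Omega|/(\alpha\beta)$. By John's theorem \cite{john}, there are finitely many unit vectors $y_j$ and weights $w_j>0$ such that $|x\cdot y_j|\le1$ on $\Omega'$ and $\sum_jw_j\,y_j\otimes y_j=I$.

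The points $\pm y_j$ cut the circle into arcs of lengths $\delta_l\le\pi/2$. Indeed, the midpoint $v$ of a longer arc would satisfy $1=\sum_jw_j(v\cdot y_j)^2<\frac12\sum_jw_j=1$. Comparing $\Omega'$ with the circumscribed polygon and using the convexity of the tangent, we get
\[
|\Omega'|\le\sum_l\tan\frac{\delta_l}2\le\frac2\pi\sum_l\delta_l=4,
\]
with equality only if $\Omega'$ is a square. Hence $|\Omega|\le4\alpha\beta\le2(\alpha^2+\beta^2)\le2\varrho(\Omega)^2$. Equality also forces $\alpha=\beta$, and then $\Omega$ is a square. Conversely, $|K_2|=4$ and $\varrho(K_2)^2=2$.
\end{proof}

\begin{lem}\label{hexagon}
There is a convex hexagon $H$ with $|H|>2\varrho(H)^2$.
\end{lem}

\begin{proof}
We take an equilateral triangle of side $2$ centered at the origin, and attach to each side an isosceles triangle of height $s=1/10$. The resulting hexagon $H$ has area $\sqrt3+3s>2.03$. Let $\delta=\arctan s$. The angles of $H$ at the three original vertices equal $\pi/3+2\delta<\pi/2$, and the lines of all six sides are at distance $r=(1/\sqrt3+s)\cos\delta$ from the origin. It suffices to show that
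\begin{equation}\label{hexclaim}
|b|^2+|c|^2\le1+s^2=1.01\qquad\text{whenever }E(a,b,c)\subset\overline H.
\end{equation}

We choose coordinates in which $V=(1/\sqrt3,1)$ is an original vertex and $W=(1/\sqrt3+s,0)$ is an adjacent vertex of $H$. By symmetry we may assume that $a$ lies in the triangle with vertices $0,W,V$. Setting $W'=(1/\sqrt3-s,0)$, we split this triangle into the quadrilateral with vertices $W',W,V,V/4$ and the triangle with vertices $0,W',V/4$.

Suppose that $a$ lies in the quadrilateral. Then $|a-V|^2\le1+s^2$, as this holds at the four vertices. Since the angle at $V$ is acute, $H$ is contained in a right angle with vertex $V$. We apply Lemma~\ref{basic}, {\it i)} to the two outer unit normals of this right angle and add the squares. This gives $|b|^2+|c|^2\le|a-V|^2$, and \eqref{hexclaim} follows.

Suppose now that $a$ lies in the smaller triangle. We use the four sides of $H$ whose outer unit normals $y_j$ make angles $\pm\delta$ and $\pm(2\pi/3-\delta)$ with the first axis. Their first coordinates are $p=\cos\delta$ and $-q$, where $q=\cos(\pi/3+\delta)$. As $q^2<1/2<p^2$, there are positive weights $w_j$, equal on reflected pairs, such that $\sum_jw_j\,y_j\otimes y_j=I$. Then $\sum_jw_j=2$ and $\sum_jw_jy_j=(\nu,0)$ for some $\nu$. Summing the identities $(y_{j,1}-p)(y_{j,1}+q)=0$ with the weights $w_j$, we find $\nu=(1-2pq)/(p-q)$. By Lemma~\ref{basic}, {\it i)},
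\[
|b|^2+|c|^2\le\sum_jw_j(r-a\cdot y_j)^2=2r^2-2r\nu a_1+|a|^2.
\]
We have $r=0.673\ldots$ and $\nu=0.310\ldots$, so that $2r^2<0.91$ and $2r\nu>0.4$. The right-hand side is convex in $a$, and thus we need only check it at the three vertices. It is less than $0.91$ at the origin and less than $0.91+1/12$ at $V/4$. At $W'$ we have $0.4<a_1<0.48$, so it is less than $0.91+0.48\cdot0.08$. All three numbers are smaller than one, and \eqref{hexclaim} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shapes}]
By Lemma~\ref{basic} and the Blaschke selection theorem, the sublevel sets of $\varrho$ in $\mathcal K$ are compact up to translations. Hence $\varrho_*$ is attained at some $\Omega_*\in\mathcal K$. The constant in the upper bound of \eqref{twosided} does not depend on the domain. Using this bound on all of $\mathcal K$ and the lower bound on $\Omega_*$, we obtain the limit of $M_m^{1/2m}/m$.

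In the same way, the inequality $\Lambda_m(\Omega_m)\ge\Lambda_m(\Omega_*)/2$ gives
\[
\varrho(\Omega_m)^{2m}\le Cm^{13N+1}\varrho_*^{2m},
\]
with $C$ independent of $m$. Thus $\varrho(\Omega_m)\to\varrho_*$. This proves {\it i)}, since the ball is not a minimizer: we have $\varrho(K_N)=\varrho(B)$ and $|K_N|>|B|$.

Statement {\it ii)} follows from {\it i)} and Lemma~\ref{symmetric}. In the situation of {\it iii)}, Lemma~\ref{hexagon} gives $\varrho_*^2<1/2$. Then $\varrho(\Omega_m)^2<1/2$ for large $m$, and Lemma~\ref{symmetric} rules out central symmetry.
\end{proof}

\begin{rmk}
We do not know the minimizers of $\varrho$ among all plane convex domains of given area, nor in either class when $N\ge3$. Convexity is essential to our proof of Theorem~\ref{asymptotics}, and we leave open whether non-convex domains can achieve a larger exponential rate.
\end{rmk}

\end{document}
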